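\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Small divisors and the sharp Moser--Trudinger inequality on the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moser--Trudinger inequality on a polarized manifold is known to hold below the algebro-geometric stability threshold and to fail above it. It is shown that its validity at the threshold is not an algebro-geometric property. In every dimension $n\geq2$ a one-parameter family of canonically polarized manifolds is constructed for which the sharp inequality holds when the parameter is algebraic, or avoids a polar set, but fails on a dense $G_\delta$-subset of the unit circle. In particular, there are two Galois conjugate K\"ahler--Einstein surfaces such that the Mabuchi functional is coercive with the optimal slope on one of them, but not on the other. An application to Aubin type equations is given, showing that the energy of the solutions can blow up faster than any prescribed rate. The obstruction is a small divisor problem for interpolation at nine points on a circle.
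\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Moser--Trudinger inequality at the stability threshold}

Let $L$ be an ample line bundle on an $n$-dimensional complex projective manifold $X$. Fix a K\"ahler form $\omega\in c_1(L)$ and a smooth volume form $dV$ of unit mass. Denote by $\mathcal H$ the space of smooth functions $u$ with $\omega_u:=\omega+dd^cu>0$, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and set
\[
\mathcal E(u):=\frac{1}{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\qquad V:=L^n .
\]
The \emph{Moser--Trudinger inequality} with exponent $\gamma>0$ asserts that
\begin{equation}\label{eq:MT}
\mathcal C(\gamma):=\sup_{u\in\mathcal H}\Big(\mathcal E(u)+\frac1\gamma\log\int_Xe^{-\gamma u}dV\Big)
\end{equation}
is finite. This does not depend on the choice of $\omega$ and $dV$. Such inequalities go back to Aubin's work on the K\"ahler--Einstein problem \cite{au}; see \cite{bb} for the general polarized case. The best exponent was identified by Zhang \cite{zh}:
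\begin{equation}\label{eq:zhang}
\sup\{\gamma:\ \mathcal C(\gamma)<\infty\}=\delta(L):=\inf_D\frac{A(D)}{S_L(D)},\qquad S_L(D):=\frac1V\int_0^\infty\vol(L-tD)\,dt .
\end{equation}
Here $D$ ranges over the prime divisors over $X$ and $A(D)$ is the log discrepancy. Thus the best exponent is the \emph{stability threshold} of \cite{fo,bj}, a purely algebraic invariant.

We will say that the \emph{sharp inequality} holds if $\mathcal C(\delta(L))<\infty$. This is the analog of Moser's endpoint refinement of Trudinger's inequality. It holds on every Riemann surface \cite{mo,fon}. It holds for $L=-K_X$ when $\delta(L)=1$, since the Ding functional of a K-semistable Fano manifold is bounded from below \cite{li}. The corresponding critical inequality on strictly pseudoconvex domains was recently established in \cite{dwwz}. It is therefore natural to expect that the sharp inequality always holds, or at least that it is characterized by some algebraic stability condition. Our main result shows that both expectations are wrong.

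\begin{thm}\label{thm:main}
Let $n\geq2$. There are a quadratic irrational number $\delta_*>0$ and a smooth projective family $(X_q)_{q\in B}$ of $n$-dimensional manifolds with ample canonical bundle, where $B\subset\C^*$ is the complement of a finite set and the family is defined over $\Qbar$, such that the following holds for $L=K_{X_q}$.
\begin{enumerate}
\item $\delta(K_{X_q})=\delta_*$ for every transcendental $q$, while $\delta(K_{X_q})<\delta_*$ for all $q$ in a dense subset of the unit circle.
\item The sharp inequality holds for every algebraic $q\in B$. It also holds for every $q\in B$ outside a polar set, and in particular almost everywhere on the unit circle.
\item The sharp inequality fails on a dense $G_\delta$-subset of the unit circle consisting of transcendental numbers. More precisely, given any function $h:\,]0,\delta_*[\,\to[1,\infty[$, there is such a subset on which
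\[
\limsup_{\gamma\uparrow\delta_*}\ \mathcal C(\gamma)/h(\gamma)=\infty .
\]
\end{enumerate}
\end{thm}

The first item shows that the stability threshold is not a constructible function in families of canonically polarized surfaces. This is in contrast to the constructibility of $\min\{\delta,1\}$ in families of Fano varieties \cite{blx}.

\subsection{Application to the Mabuchi functional}

When $K_X$ is ample, the Mabuchi functional $\mathcal M$ on $c_1(K_X)$ is minimized by the K\"ahler--Einstein metric. It is coercive with respect to Aubin's functional $\mathcal I-\mathcal J$, and the supremum of the admissible slopes is $1+\delta(K_X)$ (see Section \ref{sec:prelim}). For recent work on optimal coercivity see \cite{abs}. Since any two transcendental numbers are conjugate under an automorphism of $\C$ over $\Qbar$, Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:galois}
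There exist complex surfaces $X$ and $X'$ with ample canonical bundles, which are deformation equivalent and isomorphic as schemes over $\Qbar$, such that the inequality
\[
\mathcal M\geq(1+\delta)(\mathcal I-\mathcal J)-C,\qquad\delta:=\delta(K_X)=\delta(K_{X'}),
\]
holds on $X$ for some constant $C$, and holds on $X'$ for no constant $C$.
\end{cor}

An isomorphism of schemes identifies test configurations, valuations, filtrations and non-Archimedean metrics, together with their numerical invariants. Hence no criterion of Yau--Tian--Donaldson type can characterize the sharp inequality. This may be compared with the recent toric example of Tian and Zhang \cite{tz}, where the Mabuchi functional tends to $-\infty$ along a geodesic ray of slope zero. A toric manifold is isomorphic to all of its Galois conjugates, so the mechanism there is a different one.

\subsection{Application to Aubin type equations}

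Denote by $E(\mu)$ the pluricomplex energy of a probability measure $\mu$ and by $\Ent(\mu)$ its entropy relative to $dV$. For $\gamma<\delta(L)$ the functional $\gamma E-\Ent$ has a maximizer $\mu_\gamma$. By \cite{be13} it is of the form $\omega_{u_\gamma}^n/V$, where $u_\gamma$ solves
\begin{equation}\label{eq:aubin}
\frac{\omega_{u_\gamma}^n}{V}=\frac{e^{-\gamma u_\gamma}dV}{\int_Xe^{-\gamma u_\gamma}dV}.
\end{equation}
On a K-unstable Fano manifold, with $\operatorname{Ric}dV=\omega$, this is Aubin's continuity path. In that setting Berman \cite[Section 10]{be23} asks whether
\begin{equation}\label{eq:berman}
E(\mu_\gamma)=a\log\frac1{\delta-\gamma}+O(1)\qquad\text{as }\gamma\uparrow\delta .
\end{equation}
Equation \eqref{eq:aubin} is also studied in \cite[Section 7.1]{be23} without positivity of the Ricci curvature. The next result shows that for general polarized manifolds there is no bound at all on the rate of blow-up.

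\begin{cor}\label{cor:aubin}
On any polarized manifold the sharp inequality holds if and only if $E(\mu_\gamma)$ is integrable as $\gamma\uparrow\delta(L)$. Thus, in the family of Theorem \ref{thm:main}, $E(\mu_\gamma)$ is integrable for almost every $q$ on the unit circle. On the other hand, for any function $h\geq1$ there are transcendental $q$ such that $\limsup_{\gamma\uparrow\delta_*}E(\mu_\gamma)/h(\gamma)=\infty$.
\end{cor}

It should be stressed that our examples are not Fano, and that they do not decide the question \eqref{eq:berman} in its original setting.

\subsection{Proof of Theorem \ref{thm:main} via interpolation determinants}

We start with the blow-up of $\PP^1\times\PP^1$ at nine points on a circle, one of which moves with $q$. The expected order of vanishing along a ruling jumps whenever $q$ satisfies one of an infinite sequence of resonance relations $q^{2x_\ell}=c_\ell$. On a suitable branched cover the ruling becomes a multiple fiber, which computes the stability threshold. If $q$ is extremely close to infinitely many resonances, then $X_q$ behaves like a more unstable manifold over longer and longer ranges of scales, and the sharp inequality fails. This direction is a Baire category argument.

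The main work lies in the opposite direction. We reduce the sharp inequality to a lower bound $e^{-Ck^3}$ on certain interpolation determinants of degree $k$. These are polynomials in $q$ with algebraic coefficients. They can thus be bounded from below by Liouville's inequality when $q$ is algebraic, and by potential theory otherwise.

Several ingredients have well-known precedents. The dichotomy is the one found by Cremer and Siegel in holomorphic dynamics \cite{cr,si}. Diophantine conditions govern neighborhoods of curves in the work of Ueda \cite{ue}, which Brunella applied to nine-point blow-ups of the plane \cite{br}. The use of infinitely many $(-2)$-classes to make positivity jump is modeled on Lesieutre's examples \cite{le}, and the facts that we use about anticanonical surfaces are classical (see \cite{ha}). Our determinants measure the integral of a Chebyshev transform in the sense of Witt Nystr\"om \cite{wn}. The idea of controlling such transforms by the product formula comes from the theory of arithmetic Okounkov bodies \cite{yu,bc}.

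\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that may change from line to line. They may depend on $q$, but never on the potential $u$ or on the parameters $t$, $j$ and $k$.

\subsection{Energy and entropy}

The functional $\mathcal E$ is defined and increasing on all bounded $\omega$-psh functions. If $\omega$ is replaced by a smooth semipositive form $\omega+dd^cg$ and $u$ by $u-g$, then $\mathcal E$ changes by a constant. Hence a change of $\omega$ or $dV$ changes $\mathcal C(\gamma)$ by an amount which is locally bounded in $\gamma\in\,]0,\infty[$. Replacing $L$ by $cL$ replaces $\mathcal C(\gamma)$ by $c\,\mathcal C(c\gamma)$. By H\"older's inequality $\mathcal C$ is increasing. It is continuous from the left, being a supremum of increasing continuous functions.

By definition, $E(\mu)=\sup_{u\in\mathcal H}\big(\mathcal E(u)-\int u\,d\mu\big)$, and one has $E(\omega_u^n/V)=(\mathcal I-\mathcal J)(u)$. The following duality is from \cite{be13}.

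\begin{lem}\label{lem:dual}
We have $\gamma\,\mathcal C(\gamma)=\sup_\mu\big(\gamma E(\mu)-\Ent(\mu)\big)$. The supremum may be taken either over all probability measures of finite entropy or over the measures $\omega_u^n/V$ with $u\in\mathcal H$.
\end{lem}

\begin{proof}
For $u\in\mathcal H$ we have $\log\int e^{-\gamma u}dV=\max_\mu\big(-\gamma\int u\,d\mu-\Ent(\mu)\big)$, and the maximum is attained at a smooth volume form. Insert this in \eqref{eq:MT} and exchange the two suprema. By Yau's theorem every smooth volume form of unit mass is of the form $\omega_u^n/V$.
\end{proof}

If $\omega\in c_1(K_X)$ is K\"ahler--Einstein and $dV=\omega^n/V$, then $\mathcal M(u)=\Ent(\omega_u^n/V)+(\mathcal I-\mathcal J)(u)$ (see \cite{be13}). Consequently,
\begin{equation}\label{eq:coercive}
\mathcal C(\gamma)<\infty\iff\mathcal M-(1+\gamma)(\mathcal I-\mathcal J)\ \text{is bounded from below.}
\end{equation}

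\subsection{Balls of sections}

Let $\|\cdot\|$ be a metric on $L$ with curvature $\omega$, and set $N_k:=h^0(kL)$. For a continuous $\omega$-psh function $u$, let $\mathcal B_k(u)$ be the set of all $s\in H^0(kL)$ such that $\|s\|^2\leq e^{ku}$ on $X$. By the theorem of Berman and Boucksom \cite[Thm A]{bbo},
\begin{equation}\label{eq:balls}
\mathcal E(u)=\lim_{k\to\infty}\frac1{kN_k}\log\frac{\vol\mathcal B_k(u)}{\vol\mathcal B_k(0)},
\end{equation}
where $\vol$ denotes any Haar measure on $H^0(kL)$.

\subsection{Estimates on Riemann surfaces}

We will use the following standard consequence of Green's formula and Jensen's inequality.

\begin{lem}\label{lem:curve}
Let $\theta\geq0$ be a smooth form of mass $d$ on a compact connected Riemann surface, $\mu$ a probability measure with smooth density, and $0<\beta<1/d$. Then every $\theta$-subharmonic function $f$ satisfies
\[
\sup f\leq\int f\,d\mu+C,\qquad\int e^{-\beta f}d\mu\leq Ce^{-\beta\sup f}.
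\]
The constant is locally uniform when the data vary in a smooth family.
\end{lem}

\section{Nine points on a circle}\label{sec:nine}

\subsection{The surfaces $Y_q$}

Let $(z,w)$ be affine coordinates on $\PP^1\times\PP^1$. The closure of the curve $z^2+w^2=4$ is an irreducible anticanonical curve, whose only singularity is a node at $(\infty,\infty)$. Its smooth locus is parametrized by
\[
p(\xi):=\big(\xi+\xi^{-1},\,-i(\xi-\xi^{-1})\big),\qquad\xi\in\C^*.
\]
Fix multiplicatively independent algebraic numbers $q_1,\dots,q_8$ of modulus one. For example, take $q_j=\pi_j/\bar\pi_j$, where the $\pi_j$ are Gaussian primes over distinct split primes. Set $q_9:=q$ and $p_j:=p(q_j)$. Excluding finitely many $q$, the points $p_j$ have distinct, non-zero $z$-coordinates.

Let $Y_q$ be the blow-up of $\PP^1\times\PP^1$ at $p_1,\dots,p_9$, with exceptional curves $e_j$. Denote by $F$ and $G$ the classes of the rulings $\{z=\text{const}\}$ and $\{w=\text{const}\}$. The strict transform $Q$ of the nodal curve satisfies
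\[
Q=2F+2G-\sum e_j=-K_{Y_q},\qquad Q^2=-1,\qquad Q\cdot F=2 .
\]
A divisor $\sum n_j[\xi_j]$ of degree zero on the smooth locus of $Q$ is principal if and only if $\prod\xi_j^{n_j}=1$. The two rulings cut out pairs of points with product $1$ and $-1$, respectively. Hence a class $r=\alpha F+\beta G+\sum n_je_j$ with $r\cdot Q=0$ restricts to the trivial bundle on $Q$ if and only if
\begin{equation}\label{eq:period}
(-1)^\beta\prod_{j=1}^9q_j^{n_j}=1 .
\end{equation}

Set $\Phi:=F+2Q$ and $\rho:=e_1-e_2$. These classes are orthogonal to $Q$ and to each other, and $\Phi^2=4$, $\rho^2=-2$. For $s\in\R$ define
\[
P_s:=s\Phi+\rho,\qquad L_s:=sF+2Q+\rho=P_s+2(1-s)Q .
\]
Then $P_s^2=4s^2-2$ and $L_s^2=8s-6$. Our polarization is
\[
L:=L_{100}=104F+4G-\sum m_je_j,\qquad(m_1,\dots,m_9)=(1,3,2,\dots,2),\qquad L^2=794 .
\]
Note that $L-tF=L_{100-t}$. We write $S(q):=S_L(F)$ for the invariant in \eqref{eq:zhang}, computed on $Y_q$, and set
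\begin{equation}\label{eq:Sstar}
S_*:=\frac1{794}\Big(\int_1^{100}(8s-6)\,ds+\int_{1/\sqrt2}^1(4s^2-2)\,ds\Big)=\frac{59102+\sqrt2}{1191}>49 .
\end{equation}

\subsection{Transcendental parameters}

\begin{prop}\label{prop:generic}
If $q$ is transcendental, then $L$ is ample and $S(q)=S_*$.
\end{prop}

\begin{proof}
We first show that $P_s$ is nef when $s\geq1/\sqrt2$. Since $P_s^2\geq0$ and $P_s\cdot F>0$, the Hodge index theorem shows that $P_s$ is non-negative on every effective class of non-negative square. Moreover, $P_s\cdot Q=0$. Let $\Gamma\neq Q$ be an irreducible curve with $\Gamma^2<0$. By adjunction, $(\Gamma^2,\Gamma\cdot Q)$ is either $(-1,1)$ or $(-2,0)$.

In the first case $(\Gamma+Q)^2=0$, and hence $P_s\cdot\Gamma=P_s\cdot(\Gamma+Q)\geq0$. In the second case $\Gamma$ is disjoint from $Q$, so its class satisfies \eqref{eq:period}. Since $q_1,\dots,q_9$ are multiplicatively independent, all $n_j$ vanish. But then $\Gamma$ is pulled back from $\PP^1\times\PP^1$, which contradicts $\Gamma^2<0$. Thus $P_s$ is nef.

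For $s\geq1$ the class $L_s=(s-1)F+P_1$ is therefore nef, of volume $8s-6$. For $1/\sqrt2\leq s\leq1$ the expression $L_s=P_s+2(1-s)Q$ is a Zariski decomposition, so the volume is $4s^2-2$. It vanishes at $s=1/\sqrt2$, and hence for all smaller $s$. This gives $S(q)=S_*$.

Finally, a curve on which $L=99F+P_1$ has degree zero must be a component of a fiber of $z$. The classes of such components are $F$, $e_j$ and $F-e_j$, and $L$ has the positive degrees $4$, $m_j$ and $4-m_j$ on them. Hence $L$ is ample by Nakai's criterion.
\end{proof}

\subsection{Resonant parameters}

Define positive integers $x_\ell,y_\ell$ by $y_\ell+x_\ell\sqrt2=(3+2\sqrt2)^\ell$ for $\ell\geq1$, so that $y_\ell^2-2x_\ell^2=1$. The class $r_\ell:=x_\ell\Phi+y_\ell\rho$ satisfies $r_\ell^2=-2$ and $r_\ell\cdot Q=0$. For this class condition \eqref{eq:period} reads
\begin{equation}\label{eq:resonance}
q^{2x_\ell}=c_\ell,\qquad c_\ell:=(q_1/q_2)^{y_\ell}(q_1\cdots q_8)^{-2x_\ell}.
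\end{equation}
We call $q$ \emph{resonant} if \eqref{eq:resonance} holds for some $\ell$. Since $|c_\ell|=1$ and $x_\ell\to\infty$, the resonant numbers form a dense subset of the unit circle.

\begin{prop}\label{prop:jump}
Whenever $L$ is ample on $Y_q$ we have $S(q)\geq S_*$. The inequality is strict if $q$ is resonant.
\end{prop}

\begin{proof}
A class $P$ with $P^2>0$ and $P\cdot F>0$ is big. Its Zariski decomposition shows that $\vol(P)\geq P^2$, with equality only if $P$ is nef. Hence $\vol(L_s)\geq8s-6$ for $s\geq1$, and $\vol(L_s)\geq\vol(P_s)\geq4s^2-2$ for $1/\sqrt2<s\leq1$. This proves the first assertion.

Now assume \eqref{eq:resonance} and write $r=r_\ell$. We claim that $r$ is effective. Since $F$ is nef and $r\cdot F>0$, Serre duality gives $H^2(r)=0$ and $H^2(r-Q)=H^0(-r)^*=0$. As $r$ is trivial on $Q$, the restriction sequence shows that $H^1(r)$ surjects onto $H^1(Q,\mathcal O_Q)\cong\C$. By Riemann--Roch $\chi(r)=0$, and hence $h^0(r)=h^1(r)\geq1$, as claimed.

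But $r\cdot P_s=4x_\ell s-2y_\ell$ is negative on the non-empty interval $1/\sqrt2<s<y_\ell/(2x_\ell)$, which is contained in $]0,1[$. For such $s$ the class $P_s$ is not nef, so $\vol(L_s)>4s^2-2$.
\end{proof}

\section{The canonically polarized family}\label{sec:family}

We next pass to a cover on which the ruling $\{z=0\}$ becomes a multiple fiber. Set $m:=13$. Fix an elliptic curve $T$ over $\Qbar$, a point $\tau\in T$ of order $m$ and a double cover $T/\langle\tau\rangle\to\PP^1$ defined over $\Qbar$. Choose the latter so that its four branch values differ from the $w$-coordinates of $p_1,\dots,p_8$. Denote by $w:T\to\PP^1$ the composed map, which has degree $2m$.

The group $\Z/m$ acts freely on $\PP^1\times T$ by $(y,x)\mapsto(e^{2\pi i/m}y,\,x+\tau)$. Let $W$ be the quotient surface. The map
\[
W\to\PP^1\times\PP^1,\qquad(y,x)\mapsto(y^m,w(x)),
\]
is finite. For all but finitely many $q$ it is \'etale over the nine points. Its base change $W_q$ to $Y_q$ is then the blow-up of $W$ at their preimages. The fibers of $z:W_q\to\PP^1$ over $0$ and $\infty$ are $m$ times smooth connected curves.

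Work for a moment over the field $\Qbar(q)$, where $L$ is ample by Proposition \ref{prop:generic}. Choose an integer $c\geq1$ such that $2M$ is very ample, where $M:=cL-K_{W_q}$ and $L$ is pulled back to $W_q$. By Bertini's theorem there is a smooth curve $H\in|2M|$ which is transversal to the exceptional curves and to the reductions of the two multiple fibers. Let $X_q\to W_q$ be the double cover branched along $H$, with involution $\iota$.

Spreading out gives a smooth projective family $(X_q)_{q\in B}$ over $\Qbar$, where $B$ is the complement of a finite subset of $\C^*$. We may assume that all the properties above, including the ampleness of $L$, hold for every $q\in B$. The composition $\pi:X_q\to Y_q$ is finite and
\[
K_{X_q}=c\,\pi^*L .
\]
In particular, $K_{X_q}$ is ample.

The fiber of $z:X_q\to\PP^1$ over $0$ is $mD$. Here $D$ is a smooth curve, and it is connected because it is a ramified double cover of a connected curve. Pulling back by $\pi$ multiplies all volumes by $\deg\pi$, so $S_{\pi^*L}(D)=mS(q)$. Since $A(D)=1$, Proposition \ref{prop:jump} and \eqref{eq:Sstar} give
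\begin{equation}\label{eq:upper}
\delta(\pi^*L)\leq\gamma_q:=\frac1{mS(q)}<\frac1{637}<\frac1{6\cdot104}.
\end{equation}

\section{Reduction to one variable}\label{sec:reduction}

Fix $q\in B$ and write $X=X_q$, $Y=Y_q$ and $\gamma=\gamma_q$. Fix a metric on $L\to Y$ whose curvature is a K\"ahler form $\omega_Y$, and use $\omega:=\pi^*\omega_Y$ as the reference form on $X$. Functions and forms will be pulled back without change of notation.

The space $H^0(Y,kL)$ consists of the polynomials $s(z,w)$ of bidegree at most $(104k,4k)$ which vanish to order at least $km_j$ at each $p_j$. We have $\|s\|^2=|s|^2e^{-k\phi}$, where
\begin{equation}\label{eq:phi}
\phi=104\log(1+|z|^2)+4\log(1+|w|^2)+\sum m_j\log d_j^2+O(1)
\end{equation}
and $d_j$ denotes the distance to $p_j$ in $\PP^1\times\PP^1$.

Let $\eta$ be the translation invariant form on $T$ of mass $8m=104$. There is a smooth $\tau$-invariant function $g$ on $T$ such that $\eta=4w^*\omega_{FS}-dd^cg$, where $\omega_{FS}=dd^c\log(1+|w|^2)$. Set
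\[
\sigma:=\phi-4\log(1+|w|^2)+g .
\]
On the set $\{z\neq\infty\}$ this function is smooth away from the exceptional curves, and there $dd^c\sigma=\omega-\eta$. By \eqref{eq:phi} it is bounded from above on $\{|z|\leq1\}$, and bounded near $\{z=0\}$.

Given a smooth $\omega$-psh function $u$ on $X$ and $t\geq0$, define
\[
\hat u:=u+\sigma,\qquad U_t:=\{|z|^2\leq e^{-t}\}\subset X,\qquad\psi(t):=\sup_{U_t}\hat u .
\]

\begin{prop}\label{prop:shell}
There is a constant $C$, independent of $u$, such that
\[
\int_{\{|z|\leq1\}}e^{-\gamma u}dV\leq C\sum_{j=0}^\infty e^{-\gamma(\psi(j)+S(q)j)} .
\]
\end{prop}

\begin{proof}
\emph{Step 1: averaging.} The function $v:=\frac12(\hat u+\hat u\circ\iota)$ descends to $W_q$. It is $\eta$-psh away from the exceptional curves and bounded from above near them. It therefore defines a $\Z/m$-invariant $\eta$-psh function on $\C\times T$, the \'etale cover of $\{z\neq\infty\}\subset W$.

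Let $\bar v(y)$ be the mean value of $v(y,\cdot)$ over $T$. Since $\eta$ is translation invariant, $\bar v$ is subharmonic. It is invariant under $y\mapsto e^{2\pi i/m}y$, and may thus be viewed as a subharmonic function of $z=y^m$. By \eqref{eq:phi}, the function $\bar v(z)-104\log(1+|z|^2)$ is bounded from above. Set
\[
\bar\psi(t):=\sup_{|z|^2\leq e^{-t}}\bar v .
\]

\emph{Step 2: comparison of $\psi$ and $\bar\psi$.} We claim that
\begin{equation}\label{eq:harnack}
\psi(t)\leq\bar\psi(t)+C\qquad\text{for all }t\geq0 .
\end{equation}
Pull back the double cover to $\C\times T$. Since $H$ is transversal to the fiber over $0$, the curves lying over $\{y\}\times T$ form a smooth family of connected curves for $|y|$ small. On each of them $\hat u$ is $\eta$-subharmonic, and its mean value with respect to $\eta$ is $\bar v(y)$. The first estimate in Lemma \ref{lem:curve} thus gives \eqref{eq:harnack} for $t\geq t_1$, where $t_1$ is independent of $u$. We may assume that $\sigma$ is bounded on $U_{t_1}$. For $0\leq t\leq t_1$ the compactness of sup-normalized $\omega$-psh functions then gives
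\[
\psi(t)\leq\sup_Xu+C\leq\sup_{U_{t_1}}u+C\leq\psi(t_1)+C\leq\bar\psi(t_1)+C\leq\bar\psi(t)+C .
\]

\emph{Step 3: integration over a shell in $W$.} Let $dV_W$ be a smooth volume form on $W$. Write $A_j$ for the set $\{e^{-j-1}\leq|z|^2\leq e^{-j}\}$, in any of our spaces. By \eqref{eq:upper}, the exponent $\beta:=6\gamma$ satisfies $104\beta<1$. Lemma \ref{lem:curve}, applied on $T$, gives
\[
\int_Te^{-\beta v(y,\cdot)}\eta\leq Ce^{-\beta\bar v(y)} .
\]
Next, the function $\bar v(e^{-j/2}z)-104\log(1+|z|^2)$ is $104\,\omega_{FS}$-subharmonic on $\PP^1$, and its supremum is at least $\bar\psi(j)-104\log2$. Lemma \ref{lem:curve}, applied on $\PP^1$, shows that the mean value of $e^{-\beta\bar v}$ over the annulus $A_j$ in the $z$-plane is at most $Ce^{-\beta\bar\psi(j)}$. On this annulus the area form of the $y$-plane is comparable to $e^{-j/m}$ times the normalized area form of the $z$-plane. Hence
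\begin{equation}\label{eq:shellW}
\int_{A_j}e^{-6\gamma v}dV_W\leq Ce^{-6\gamma\bar\psi(j)-j/m}.
\end{equation}

\emph{Step 4: conclusion.} Write the push-forward of $dV$ to $W$ as $\varrho\,dV_W$. Let $f$ and $e$ be local equations on $W_q$ of $H$ and of the exceptional divisor, and let $dV_{W_q}$ be a smooth volume form on $W_q$. The push-forward of $dV$ to $W_q$ is comparable to $|f|^{-1}dV_{W_q}$, while $dV_W$ is comparable to $|e|^2dV_{W_q}$. Thus $\varrho^{3/2}dV_W$ is comparable to $|f|^{-3/2}|e|^{-1}dV_{W_q}$. By the transversality properties of $H$ this measure is finite, and
\begin{equation}\label{eq:density}
\int_{A_j}\varrho^{3/2}dV_W\leq Ce^{-j/m}.
\end{equation}
On $A_j\subset X$ we have
\[
u\geq\hat u-C=2v-\hat u\circ\iota-C\geq2v-\psi(j)-C .
\]
H\"older's inequality with exponents $3$ and $3/2$, combined with \eqref{eq:shellW}, \eqref{eq:density} and \eqref{eq:harnack}, yields
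\[
\int_{A_j}e^{-\gamma u}dV\leq Ce^{\gamma\psi(j)}\int_{A_j}e^{-2\gamma v}\varrho\,dV_W\leq Ce^{\gamma\psi(j)-2\gamma\bar\psi(j)-j/m}\leq Ce^{-\gamma\psi(j)-j/m}.
\]
Since $1/m=\gamma S(q)$, summing over $j$ concludes the proof.
\end{proof}

\section{Energy bounds and small divisors}\label{sec:small}

\subsection{The interpolation determinants}

Let $\mathcal P_k$ be the space of polynomials of bidegree at most $(104k,4k)$, with the Hermitian norm for which the monomials $z^\alpha w^\beta$ are orthonormal. Its subspace $V_k:=H^0(Y,kL)$ is the kernel of the matrix with entries
\begin{equation}\label{eq:entries}
\binom{\alpha}{\alpha'}\binom{\beta}{\beta'}\,z(p_l)^{\alpha-\alpha'}w(p_l)^{\beta-\beta'}.
\end{equation}
The columns are indexed by $(\alpha,\beta)$, and the rows by $(l,\alpha',\beta')$ with $1\leq l\leq9$ and $\alpha'+\beta'<km_l$. Order the rows once and for all, and delete each row which depends linearly on the preceding ones. Denote the resulting matrix by $J_k$.

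Order the monomials lexicographically, comparing the exponents of $z$ first. Let $I_k$ be the set of least monomials of the non-zero elements of $V_k$. Then the coordinate projection $\mathrm{pr}:V_k\to\C^{I_k}$ is an isomorphism. Equivalently, the columns of $J_k$ that are not in $I_k$ form an invertible matrix. Denote its determinant by $\Delta_k^0(q)$. Reversing the order of the exponents of $z$ gives, in the same way, a non-zero minor $\Delta_k^\infty(q)$. We will say that $q$ is \emph{Diophantine} if
\begin{equation}\label{eq:dio}
\limsup_{k\to\infty}k^{-3}\log|\Delta_k^0(q)|>-\infty\qquad\text{and}\qquad\limsup_{k\to\infty}k^{-3}\log|\Delta_k^\infty(q)|>-\infty .
\end{equation}

\begin{prop}\label{prop:dio}
Every algebraic $q\in B$ is Diophantine. The set of all $q\in B$ which are not Diophantine is polar.
\end{prop}

\begin{proof}
For a Laurent polynomial $R$, denote by $\deg R$ the largest absolute value of an exponent and by $\|R\|_1$ the sum of the absolute values of the coefficients. Liouville's inequality (see \cite[Ch. 3]{wa}) says the following. For a fixed tuple $\boldsymbol a$ of non-zero algebraic numbers there is a constant $C$ such that
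\begin{equation}\label{eq:liouville}
\log|R(\boldsymbol a)|\geq-C\big(\deg R+\log\|R\|_1\big)
\end{equation}
for every $R$ with coefficients in $\Z[i]$ and $R(\boldsymbol a)\neq0$.

The entries \eqref{eq:entries} are Laurent polynomials in $q_1,\dots,q_9$ over $\Z[i]$, with $\deg$ and $\log\|\cdot\|_1$ of order $O(k)$. The matrix has size $O(k^2)$. Hence each minor is the value of a Laurent polynomial $R$ over $\Z[i]$ with
\begin{equation}\label{eq:size}
\deg R+\log\|R\|_1\leq Ck^3 .
\end{equation}
If $q$ is algebraic, \eqref{eq:dio} follows at once from \eqref{eq:liouville}.

For transcendental $q$ the selected rows and the set $I_k$ are determined by linear algebra over the field of rational functions over $\Qbar$, and so they do not depend on $q$. Thus there is a non-zero Laurent polynomial $R_k$ in one variable such that $\Delta_k^0(q)=R_k(q)$ for all transcendental $q$. By \eqref{eq:size}, the subharmonic functions $f_k:=k^{-3}\log|R_k|$ are locally uniformly bounded from above on $\C^*$.

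The coefficients of $R_k$ are values at $(q_1,\dots,q_8)$ of Laurent polynomials satisfying \eqref{eq:size}. By \eqref{eq:liouville} one of them has modulus at least $e^{-Ck^3}$. Cauchy's estimate then gives $\max_{|q|=1}f_k\geq-C$. Hence $f_k$ does not tend to $-\infty$ locally uniformly. By Hartogs' lemma and the Brelot--Cartan theorem \cite[Section 3.4]{ra}, $\limsup f_k$ coincides outside a polar set with a subharmonic function which is not identically $-\infty$. It is therefore finite outside a polar set. The same argument applies to $\Delta_k^\infty$.
\end{proof}

\subsection{An upper bound on the energy}

Let $\nu$ be the probability measure on $[0,\infty[$ defined by
\[
\nu([x,\infty[)=\vol(L-xF)/L^2 .
\]
It has compact support and no atoms, and its mean value is $S(q)$. The number of monomials in $I_k$ with $\alpha\geq l$ is the dimension of the space of elements of $V_k$ divisible by $z^l$, which is $h^0(kL-lF)$. Hence
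\begin{equation}\label{eq:DH}
\frac1{N_k}\sum_{(\alpha,\beta)\in I_k}\delta_{\alpha/k}\to\nu\quad\text{weakly},\qquad N_k:=\dim V_k\sim397k^2 .
\end{equation}

\begin{prop}\label{prop:energy}
Assume that $q$ is Diophantine. There is a constant $C$ such that, for every smooth $\omega$-psh function $u$ on $X$ and all $t,t'\geq0$,
\[
\mathcal E(u)\leq\int\min\{\psi(t)+tx,\ \psi(t')+t'x\}\,d\nu(x)+C .
\]
\end{prop}

\begin{proof}
Denote the integrand by $\chi(x)$. Let $u^\sharp$ be the function on $Y$ obtained by taking the maximum of $u$ over the fibers of $\pi$. It is continuous and $\omega_Y$-psh. Since $u\leq\pi^*u^\sharp$, we have $\mathcal E(u)\leq\mathcal E(\pi^*u^\sharp)=\mathcal E(u^\sharp)$, where the last energy is computed on $(Y,\omega_Y)$. We will estimate it by \eqref{eq:balls}, using Lebesgue measure on $\C^{I_k}\cong V_k$.

Let $s=\sum s_{\alpha\beta}z^\alpha w^\beta$ be an element of $\mathcal B_k(u^\sharp)$. On the torus $\{|z|^2=e^{-t},\ |w|=1\}$ we have
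\[
|s|^2\leq e^{k(\phi+u^\sharp)}\leq e^{k(\psi(t)+C)} .
\]
Cauchy's estimate gives $|s_{\alpha\beta}|^2\leq e^{k(\psi(t)+C)+t\alpha}$, and likewise for $t'$. Thus $\mathrm{pr}\,\mathcal B_k(u^\sharp)$ is contained in a polydisc, and
\begin{equation}\label{eq:volupper}
\log\vol\mathcal B_k(u^\sharp)\leq k\sum_{(\alpha,\beta)\in I_k}\chi(\alpha/k)+CkN_k .
\end{equation}

To bound $\vol\mathcal B_k(0)$ from below, let $\mathcal U_k$ be the unit ball of $V_k$ for the Hermitian norm of $\mathcal P_k$. Any $s\in\mathcal U_k$ satisfies $|s|^2\leq(1+|z|^2)^{104k}(1+|w|^2)^{4k}$. Applying the Schwarz lemma in fixed balls around the points $p_j$ and using \eqref{eq:phi}, we get $|s|^2e^{-k\phi}\leq e^{Ck}$ everywhere. Hence $\mathcal B_k(0)\supset e^{-Ck}\mathcal U_k$.

Write $J_k=(J'\,|\,J'')$, where $J'$ consists of the columns in $I_k$, so that $\det J''=\Delta_k^0(q)$. Then $V_k$ is the graph of the matrix $-\Lambda$, where $\Lambda:=(J'')^{-1}J'$. In the coordinates given by $\mathrm{pr}$ its Hermitian norm has the Gram matrix $1+\Lambda^*\Lambda$, and
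\[
\det(1+\Lambda^*\Lambda)=\det(1+\Lambda\Lambda^*)=\frac{\det(J_kJ_k^*)}{|\Delta_k^0(q)|^2}.
\]
By Hadamard's inequality $\det(J_kJ_k^*)\leq e^{Ck^3}$. The Euclidean unit ball of $\C^{N_k}$ has volume at least $1/N_k!$, and $\log N_k!=o(k^3)$. It follows that
\begin{equation}\label{eq:vollower}
\log\vol\mathcal B_k(0)\geq2\log|\Delta_k^0(q)|-Ck^3 .
\end{equation}

Subtract \eqref{eq:vollower} from \eqref{eq:volupper} and divide by $kN_k$. Now let $k\to\infty$ along a subsequence on which $k^{-3}\log|\Delta_k^0(q)|$ is bounded from below. The result follows from \eqref{eq:balls} and \eqref{eq:DH}.
\end{proof}

\subsection{The sharp inequality for Diophantine parameters}

\begin{thm}\label{thm:dio}
If $q\in B$ is Diophantine, then $\delta(\pi^*L)=\gamma_q$ and the sharp inequality holds on $(X_q,\pi^*L)$.
\end{thm}

\begin{proof}
Write $S=S(q)$ and $a_j:=\psi(j)+Sj$. Fix an integer $j_1$ and let $j_0$ minimize $a_j$ over $0\leq j\leq j_1$. For every $j$ in this range,
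\[
\min\{\psi(j)+jx,\ \psi(j_0)+j_0x\}\leq a_j+\min\{j(x-S),\ j_0(x-S)\}.
\]
The last minimum equals $\frac12(j+j_0)(x-S)-\frac12|j-j_0|\,|x-S|$. Since $\nu$ has mean value $S$, Proposition \ref{prop:energy} gives
\[
a_j\geq\mathcal E(u)+\kappa|j-j_0|-C,\qquad\kappa:=\frac12\int|x-S|\,d\nu>0 .
\]
Summing a geometric series, we obtain $\sum_{j\leq j_1}e^{-\gamma a_j}\leq Ce^{-\gamma\mathcal E(u)}$, with $C$ independent of $j_1$. By Proposition \ref{prop:shell},
\[
\int_{\{|z|\leq1\}}e^{-\gamma u}dV\leq Ce^{-\gamma\mathcal E(u)} .
\]
The same argument applies to $\{|z|\geq1\}$. One replaces $z$ and $y$ by $1/z$ and $1/y$, the polynomial $s(z,w)$ by $z^{104k}s(1/z,w)$, and $\Delta_k^0$ by $\Delta_k^\infty$. Adding the two estimates gives $\mathcal C(\gamma_q)<\infty$. Thus $\delta(\pi^*L)\geq\gamma_q$ by \eqref{eq:zhang}, and the reverse inequality is \eqref{eq:upper}.
\end{proof}

\section{Proofs of the main results}

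\subsection{Proof of Theorem \ref{thm:main} for surfaces}

Since $K_{X_q}=c\,\pi^*L$, we set $\delta_*:=1/(13cS_*)$. This is a quadratic irrational number by \eqref{eq:Sstar}. Item (2) follows from Proposition \ref{prop:dio} and Theorem \ref{thm:dio}.

Proposition \ref{prop:dio} also shows that there is a transcendental Diophantine parameter $q$. For this $q$ we have $\delta(K_{X_q})=\delta_*$, by Theorem \ref{thm:dio} and Proposition \ref{prop:generic}. Any other transcendental $q'$ is the image of $q$ under an automorphism of $\C$ fixing $\Qbar$. Hence $X_{q'}$ and $X_q$ are isomorphic as schemes over $\Qbar$, compatibly with the canonical bundles. Log discrepancies and volumes are preserved by this isomorphism, so $\delta(K_{X_{q'}})=\delta_*$. If instead $q\in B$ is resonant, then $\delta(K_{X_q})<\delta_*$ by \eqref{eq:upper} and Proposition \ref{prop:jump}. This proves item (1).

To prove item (3), choose K\"ahler forms in $c_1(K_{X_q})$ and volume forms depending smoothly on $q$. Denote by $\mathcal C_q(\gamma)$ the corresponding constant \eqref{eq:MT}. A K\"ahler potential on one fiber extends to a smooth function on the total space. The extension restricts to a K\"ahler potential on all nearby fibers, and the expression in \eqref{eq:MT} is then continuous in $q$. Hence $q\mapsto\mathcal C_q(\gamma)$ is lower semicontinuous for each $\gamma$.

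It follows that, for each integer $j>1/\delta_*$, the set
\[
O_j:=\big\{q\in B:\ |q|=1,\ \ \mathcal C_q(\gamma)>j\,h(\gamma)\ \text{for some}\ \gamma\in\,]\delta_*-1/j,\delta_*[\,\big\}
\]
is open in the unit circle. If $q\in B$ is resonant, then \eqref{eq:zhang} gives $\mathcal C_q(\gamma)=\infty$ for all $\gamma$ sufficiently close to $\delta_*$. Thus $O_j$ contains all resonant points of $B$ and is dense. By Baire's theorem, the transcendental points of $\bigcap_jO_j$ form a dense $G_\delta$-set. For any such $q$ we have $\delta(K_{X_q})=\delta_*$ and $\limsup\mathcal C_q(\gamma)/h(\gamma)=\infty$. Since $\mathcal C_q$ is increasing and $h\geq1$, this forces $\mathcal C_q(\delta_*)=\infty$. A different choice of reference forms changes $\mathcal C_q$ by a bounded amount near $\delta_*$, which does not affect the conclusion. \qed

\subsection{Higher dimensions}

Let $Z$ be a curve of genus two over $\Qbar$ and $X$ a canonically polarized manifold. Equip $X\times Z$ with product reference forms in the canonical class. For a K\"ahler potential $u$ on $X\times Z$, its mean value $\bar u$ over $Z$ is a K\"ahler potential on $X$. Since $\deg K_Z=2$, Lemma \ref{lem:curve} shows that, for $\gamma<1/2$,
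\[
u\leq\bar u+C,\qquad\int_Ze^{-\gamma u}dV_Z\leq Ce^{-\gamma\bar u}.
\]
Moreover, the energy of a potential on $X$ is unchanged when it is pulled back to $X\times Z$. Hence
\[
\mathcal C_X(\gamma)\leq\mathcal C_{X\times Z}(\gamma)\leq\mathcal C_X(\gamma)+C,
\]
locally uniformly in $\gamma\in\,]0,1/2[$. All the thresholds in our family are smaller than $1/2$, by \eqref{eq:upper}. In view of \eqref{eq:zhang}, the family $X_q\times Z^{n-2}$ therefore has all the properties in Theorem \ref{thm:main}. \qed

\subsection{Proofs of the corollaries}

For Corollary \ref{cor:galois}, take $X=X_q$ and $X'=X_{q'}$, where $q$ is a transcendental parameter as in item (2) and $q'$ is as in item (3). The two surfaces are fibers of a smooth family over the connected base $B$. As noted above, they are isomorphic as schemes over $\Qbar$. The assertion about $\mathcal M$ follows from \eqref{eq:coercive}.

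For Corollary \ref{cor:aubin}, Lemma \ref{lem:dual} shows that $\gamma\,\mathcal C(\gamma)$ is a convex function of $\gamma$, and that $E(\mu_\gamma)$ is a subgradient of it at $\gamma$. Hence
\[
\int_{\gamma_0}^{\gamma_1}E(\mu_\gamma)\,d\gamma=\gamma_1\mathcal C(\gamma_1)-\gamma_0\,\mathcal C(\gamma_0),\qquad0<\gamma_0<\gamma_1<\delta(L).
\]
Since $\mathcal C$ is continuous from the left, the first assertion follows by letting $\gamma_1\uparrow\delta(L)$. Since the entropy is non-negative, we also have $E(\mu_\gamma)\geq\mathcal C(\gamma)$. The remaining assertions thus follow from items (2) and (3) of Theorem \ref{thm:main}. \qed

\subsection*{Concluding questions}

We have not determined the exact set of parameters for which the sharp inequality holds. By analogy with Brjuno's condition, one may ask whether it is characterized by the convergence of a weighted sum of the logarithms of the small divisors. These are the distances from $1$ of the periods in \eqref{eq:period}, for the $(-2)$-classes whose walls cross the segment $P_s$.

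In the family above the sharp inequality holds at every algebraic parameter, including the resonant ones. This suggests asking whether it holds on every polarized manifold defined over a number field. Finally, we do not know whether the phenomenon in Theorem \ref{thm:main} can occur on a Fano manifold with $\delta(-K_X)>1$.

\end{document}
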